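\documentclass[reqno,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{nremark}{Notational Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{H\"older Regularity and Edge Behavior of\\ Free Multiplicative Convolution on the Positive Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
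\maketitle

\begin{abstract}
Let $\mu$ and $\nu$ be probability measures on $[0,\infty)$ with $\mu(\{a\})+\nu(\{b\})<1$ for all $a,b>0$, and let $f$ be the density of $\mu\boxtimes\nu$ on $(0,\infty)$. With no further assumption, we prove that $xf(x)$ is bounded and that its cube is a Lipschitz function of $\log x$. The constants depend only on the concentration functions of $\mu$ and $\nu$, and the resulting H\"older exponent $1/3$ is optimal. For measures of bounded support, we give a necessary and sufficient condition for square root decay at the upper edge. For Jacobi measures with arbitrary exponents in $(-1,\infty)$, we determine the order of $f$ on its whole support, including the critical cases.
\end{abstract}

\section{Introduction}

The free multiplicative convolution $\mu\boxtimes\nu$, introduced by Voiculescu \cite{Voi87} and extended to unbounded supports in \cite{BV93}, is the law of $a^{1/2}ba^{1/2}$ for free positive operators $a$ and $b$ with laws $\mu$ and $\nu$. Like its additive counterpart $\mu\boxplus\nu$, it is usually far more regular than its factors \cite{Bel06,Bel08}. In this paper we measure this regularity for arbitrary factors, both globally and at the ends of the support.

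Our starting point is the work of Ji \cite{Ji}, which contains two theorems on the density $f$ of $\mu\boxtimes\nu$. The first, \cite[Theorem 3.2]{Ji}, says that $xf(x)$ is bounded and continuous if
\begin{equation}\label{eq:atoms}
\mu(\{a\})+\nu(\{b\})<1\qquad\text{for all }a,b>0
\end{equation}
and if certain transforms of $\mu$ and $\nu$ are continuous at $0$ and $\infty$. It is modeled on a theorem of Belinschi \cite{Bel14} for $\boxplus$. Arizmendi, Hasebe and Kitagawa \cite[Theorem A.5]{AHK} extended it to the case where one factor lives on $\R$, again under extra hypotheses. These results give neither an explicit bound nor a modulus of continuity. Cube root bounds were obtained by Biane \cite{Bia97} for additive convolution with a semicircle law, and by Bercovici, Wang and Zhong \cite{BWZ}, near zeros of the density, when one factor is freely infinitely divisible.

The second theorem, \cite[Theorem 3.3]{Ji}, follows the additive result of Bao, Erd\H{o}s and Schnelli \cite{BES}. It says that for Jacobi measures with exponents in $(-1,1)$, the density $f$ is positive inside a single interval and has square root edges. Moreillon \cite{Mor} treated $\boxplus$ for multi-cut measures with exponents in the same range. Belinschi, Bercovici and Ho \cite{BBH} proved that connected supports always produce a connected support, but did not address the size of the density. Larger exponents can destroy the square root. This was shown by Lee and Schnelli \cite{LS} when one factor is a semicircle law, and by Kwak, Lee and Park \cite{KLP} when it is a Marchenko--Pastur law. In the semicircular case, the decay at an extreme edge is never slower than a square root \cite[Proposition A.1]{BBM}.

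We strengthen both theorems of \cite{Ji}. In Theorem \ref{thm:holder} we assume only \eqref{eq:atoms}. We bound $xf(x)$ explicitly, prove that $(xf(x))^3$ is uniformly Lipschitz in $\log x$, and deduce that $f(x)=o(1/x)$ at $0$ and $\infty$. Corollary \ref{cor:add} gives the analogous bounds for $\boxplus$. In Theorem \ref{thm:edge} we show, for bounded supports, that $f(x)/\sqrt{E_+-x}$ always has a finite limit at the upper edge $E_+$, and we decide exactly when the limit is positive. Finally, Theorem \ref{thm:jacobi} covers Jacobi measures with all exponents, for which four kinds of edge occur. To our knowledge, these statements are new for general pairs of factors.

The proofs use analytic subordination \cite{Bia98,BB07} and a variance inequality, Lemma \ref{lem:basic} (ii), which is a reformulation of \cite[Lemma 5.3]{Ji}; see \cite{BBH} for the interpretation of such inequalities through $L^2$ norms. The passage from a bound of the form $|g'|\le C(\im g)^{-2}$ to $1/3$-H\"older continuity is familiar from \cite{Bia97,AEK}. The main new step is Proposition \ref{prop:stab}, which gives such a bound for arbitrary factors. Subordination represents one complex number as the mean of two random variables, each lying on a circle. If the linearized equations are nearly singular, each variable concentrates at the ends of a chord. The weights of the two chords then turn out to be complementary, which contradicts \eqref{eq:atoms}.

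Section 2 collects the identities that we need, and Section 3 states the results. Section 4 contains the proof of Theorem \ref{thm:holder}, and Section 5 the proofs of Theorems \ref{thm:edge} and \ref{thm:jacobi}.

\begin{nremark}
We write $\R_+=[0,\infty)$ and $\C_+=\{z:\im z>0\}$. The measures $\mu$ and $\nu$ are always nondegenerate, that is, not point masses, and $\rho=\mu\boxtimes\nu$. The relation $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. In Section 4 the constant $C$ depends only on the parameter $\kappa$ of Theorem \ref{thm:holder}. Elsewhere it may depend on $\mu$ and $\nu$.
\end{nremark}

\section{Preliminaries}

\begin{definition}
For a probability measure $\mu$ on $\R_+$, $z\in\C\setminus\R_+$ and $h>0$, let
\[
g_\mu(z)=\int_{\R_+}\frac{x}{x-z}\,\dd\mu(x),\qquad Q_\mu(h)=\sup_{a>0}\mu([a,\e^ha]).
\]
\end{definition}

Thus $g_\mu=1+zm_\mu$, where $m_\mu$ is the Stieltjes transform, and the $M$-function of \cite{Ji} is $1-1/g_\mu$. The function $Q_\mu$ is L\'evy's concentration function on the logarithmic scale; it ignores an atom at $0$. We abbreviate $g=g_\rho$.

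\begin{theorem}[\cite{Bia98,BB07,Bel06}; see Proposition 2.5 and Lemma 2.6 of \cite{Ji}]\label{thm:sub}
There are analytic self-maps $\Omega_1,\Omega_2$ of $\C\setminus\R_+$, which preserve $\C_+$ and tend to $\infty$ as $z\to-\infty$, such that
\begin{equation}\label{eq:sub}
g_\mu(\Omega_1(z))=g_\nu(\Omega_2(z))=g(z),\qquad \Omega_1(z)\Omega_2(z)=z\,\frac{g(z)-1}{g(z)}.
\end{equation}
Their restrictions to $\C_+$ extend continuously to $\C_+\cup(0,\infty)$, with values in $\C\cup\{\infty\}$.
\end{theorem}

For fixed $z\in\C_+$, we regard $X_j(x)=x/(x-\Omega_j(z))$ as a random variable on $(\R_+,\mu)$ if $j=1$, and on $(\R_+,\nu)$ if $j=2$. Both variables have mean $g=g(z)$. We put
\[
v=\im g,\quad p=g(g-1),\quad \theta_j=\arg\Omega_j(z),\quad V_j=\E(X_j-g)^2,\quad W_j=\E|X_j-g|^2 .
\]

\begin{lemma}\label{lem:basic}
Let $z\in\C_+$ and $F_j(w)=|w|^2-\re w-\cot\theta_j\im w$.
\begin{itemize}
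\item[(i)] $X_j$ takes values in the circle $\{F_j=0\}$, which passes through $0$ and $1$ and has diameter $1/\sin\theta_j$. Moreover, $F_j(g)=-W_j$ and $v=\sin\theta_j\,\E|X_j(X_j-1)|$.
\item[(ii)] $W_1W_2<|p|^2$.
\item[(iii)] $zg'(z)\,(p^2-V_1V_2)=p\,(p+V_1)(p+V_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x>0$, the number $(X_j-1)\overline{X_j}=|X_j|^2\Omega_j/x$ has argument $\theta_j$. Its real part is $|X_j|^2-\re X_j$ and its imaginary part is $\im X_j$. Hence $F_j(X_j)=0$ and $\im X_j=\sin\theta_j|X_j(X_j-1)|$, and both identities also hold at $x=0$. Taking expectations gives (i).

Let $\theta=\arg z$ and $\phi=\arg(1-1/g)\in(0,\pi)$. Then $(g-1)\bar g=|p|\e^{\mathrm i\phi}$, so (i) gives $W_j=|p|\sin(\phi-\theta_j)/\sin\theta_j$. By \eqref{eq:sub} we have $\theta_1+\theta_2=\theta+\phi$. Therefore
\[
\frac{W_1W_2}{|p|^2}=\frac{\sin(\theta_1-\theta)\sin(\theta_2-\theta)}{\sin\theta_1\sin\theta_2}=1-\frac{\sin\theta\sin\phi}{\sin\theta_1\sin\theta_2}<1 .
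\]

Finally, let $\ell_j=z\Omega_j'/\Omega_j$. Since $\E X_j(X_j-1)=p+V_j$, differentiating \eqref{eq:sub} gives $zg'=(p+V_j)\ell_j$ and $\ell_1+\ell_2=1+zg'/p$. Eliminating $\ell_1$ and $\ell_2$ proves (iii).
\end{proof}

The next lemma converts concentration of $X_j$ in the plane into concentration of the underlying measure. It holds equally for $X_2$ and $\nu$.

\begin{lemma}\label{lem:conc}
Let $z\in\C_+$ and $h>0$.
\begin{itemize}
\item[(i)] $\mu\big(|X_1-\frac12|>\frac12\coth\frac h4\big)\le Q_\mu(h)$.
\item[(ii)] For $w\neq0,1$, put $\Delta(w)=\min\{|w|,|w-1|,h|w(w-1)|\}$. Then $\mu\big(|X_1-w|\le\Delta(w)/8\big)\le Q_\mu(h)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $2|X_1-\frac12|\le(x+|\Omega_1|)/\big|x-|\Omega_1|\big|$. So the event in (i) forces $|\log(x/|\Omega_1|)|<h/2$.

On the event in (ii), we have $x>0$ and $\log x=\log|\Omega_1|+\log|X_1/(X_1-1)|$. On the disc $|\xi-w|\le\Delta(w)/8$, the gradient of $\log|\xi/(\xi-1)|$ has length $|\xi(\xi-1)|^{-1}\le(8/7)^2|w(w-1)|^{-1}$. Thus $\log x$ varies by at most $h$ on this event.
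\end{proof}

\section{Main results}

As $h\downarrow0$, $Q_\mu(h)$ decreases to $\max_{a>0}\mu(\{a\})$. The hypothesis of our first theorem therefore holds for some $h$ and $\kappa$ if and only if \eqref{eq:atoms} holds.

\begin{theorem}\label{thm:holder}
Let $\mu,\nu$ be probability measures on $\R_+$, and suppose that $h\in(0,1]$ and $\kappa\in(0,1)$ satisfy
\[
Q_\mu(h)+Q_\nu(h)\le1-\kappa .
\]
Then $g$ extends continuously from $\C_+$ to $(0,\infty)$, and on this half-line $\rho$ has the continuous density $f(x)=\im g(x)/(\pi x)$. There is a constant $C_\kappa$, depending only on $\kappa$, such that for all $x,y>0$:
\begin{itemize}
\item[(i)] $\displaystyle xf(x)\le\frac{1+\kappa}{\pi\kappa(1-\e^{-h/2})}\le\frac2{\kappa h}$;
\item[(ii)] $\big|(xf(x))^3-(yf(y))^3\big|\le C_\kappa h^{-4}|\log(x/y)|$;
\item[(iii)] $xf(x)\le C_\kappa h^{-1}\rho([\e^{-h}x,\e^hx])^{1/4}$. In particular, $xf(x)\to0$ as $x\to0$ and as $x\to\infty$.
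\end{itemize}
\end{theorem}

\begin{remark}\
\begin{itemize}
\item By (ii), $xf(x)$ is $1/3$-H\"older in $\log x$. The exponent is optimal, since cube root cusps occur already when one factor is a Marchenko--Pastur law \cite{HHN}.
\item The order of (i) is optimal in each parameter. For $\mu=\nu=\frac{1+\kappa}2\delta_0+\frac{1-\kappa}2\delta_1$, the formula for two free projections gives $2\pi xf(x)=\sqrt{x(1-\kappa^2-x)}/(1-x)$ on $(0,1-\kappa^2)$, whose maximum is of order $1/\kappa$ as $\kappa\to0$. Taking $\kappa=0$ here shows that \eqref{eq:atoms} cannot be dropped. If $\mu=\nu$ is log-uniform on $[1,\e^{3h}]$, then $\kappa=1/3$ is admissible and $\supp\rho\subset[1,\e^{6h}]$, so $\sup xf(x)\ge1/(6h)$.
\end{itemize}
\end{remark}

The powers of $h$ in Theorem \ref{thm:holder} are exactly those needed to pass to additive convolution.

\begin{corollary}\label{cor:add}
Let $\mu,\nu$ be probability measures on $\R$ with $\sup_a\mu([a,a+h])+\sup_a\nu([a,a+h])\le1-\kappa$ for some $h,\kappa>0$. Then $\mu\boxplus\nu$ has a density $f\le4/(\kappa h)$ with $|f(x)^3-f(y)^3|\le C_\kappa h^{-4}|x-y|$.
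\end{corollary}

\begin{proof}
First let $a,b$ be bounded free self-adjoint operators with laws $\mu,\nu$. For small $\epsilon$, apply Theorem \ref{thm:holder} to the laws of $\e^{\epsilon a}$ and $\e^{\epsilon b}$, with $\epsilon h$ in place of $h$. It shows that $\epsilon^{-1}\log(\e^{\epsilon a/2}\e^{\epsilon b}\e^{\epsilon a/2})$ has a density $f_\epsilon\le2/(\kappa h)$ whose cube is $C_\kappa h^{-4}$-Lipschitz. These operators converge in norm to $a+b$, and both bounds pass to the limit by the Arzel\`a--Ascoli theorem. In general, condition $\mu$ and $\nu$ on $[-n,n]$. For large $n$ the hypothesis holds with $\kappa/2$, and we take one more limit using the weak continuity of $\boxplus$ \cite{BV93}.
\end{proof}

We turn to the edges. Assume that the supports are bounded, and let $E_+^\mu=\max\supp\mu$. On $(E_+^\mu,\infty)$, the function $g_\mu$ increases from some $\gamma_\mu\in[-\infty,0)$ to $0$. Denote its inverse by $\omega_\mu$. Put $\gamma_*=\max(\gamma_\mu,\gamma_\nu)$, and call $\lambda\in\{\mu,\nu\}$ \emph{active} if $\gamma_\lambda=\gamma_*$. For $\gamma\in(\gamma_*,0)$, define
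\[
\zeta(\gamma)=\frac{\gamma}{\gamma-1}\,\omega_\mu(\gamma)\omega_\nu(\gamma),\qquad
A_\lambda(\gamma)=\frac{\omega_\lambda(\gamma)\,g_\lambda'(\omega_\lambda(\gamma))}{\gamma(\gamma-1)}-1,\qquad A=A_\mu A_\nu .
\]
By Lemma \ref{lem:mono} below, $A$ decreases strictly to $0$. We set
\[
\caA_+=\lim_{\gamma\downarrow\gamma_*}A(\gamma)\in(0,\infty],\qquad \gamma_+=\inf\{\gamma\in(\gamma_*,0):A(\gamma)<1\}.
\]
Locating an edge through such an inverse function is standard; see \cite{BBH,Ji} and \cite[Appendix D.3]{ZJVM}. Our concern is the behavior of the density there.

\begin{theorem}\label{thm:edge}
Let $\mu,\nu$ be probability measures on $\R_+$ with bounded supports that satisfy \eqref{eq:atoms}. Then $E_+=\max\supp\rho$ equals $\zeta(\gamma_++)$, and the limit
\[
\ell=\lim_{x\uparrow E_+}\frac{f(x)}{\sqrt{E_+-x}}
\]
exists and is finite. It is positive if and only if one of the following holds:
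\begin{itemize}
\item[(a)] $\caA_+>1$;
\item[(b)] $\caA_+=1$, and $\int(E_+^\lambda-x)^{-3}\,\dd\lambda(x)<\infty$ for every active $\lambda$.
\end{itemize}
In these cases, $\ell=(\pi E_+)^{-1}\sqrt{2/\zeta''(\gamma_++)}$.
\end{theorem}

Let $\check\mu$ denote the image of a measure $\mu$ on $(0,\infty)$ under $x\mapsto1/x$. Inverting $a^{1/2}ba^{1/2}$ shows that $\check\mu\boxtimes\check\nu=\check\rho$. So for supports away from $0$, statements about the upper edge transfer to the lower edge $E_-=\min\supp\rho$.

We call $\mu$ a \emph{Jacobi measure} if it is supported on an interval $[E_-^\mu,E_+^\mu]\subset(0,\infty)$ and has a density that is almost everywhere comparable to $(x-E_-^\mu)^{t_-^\mu}(E_+^\mu-x)^{t_+^\mu}$, where $t_\pm^\mu\in(-1,\infty)$. For two Jacobi measures, let $t_+$ be the least of the exponents $t_+^\lambda$ with $\lambda$ active. Let $\caA_-$ and $t_-$ be the values of $\caA_+$ and $t_+$ for the pair $(\check\mu,\check\nu)$.

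\begin{theorem}\label{thm:jacobi}
Let $\mu$ and $\nu$ be Jacobi measures with arbitrary exponents in $(-1,\infty)$. Then $\supp\rho=[E_-,E_+]$ and
\[
f(x)\asymp\varphi_-(x-E_-)\,\varphi_+(E_+-x),\qquad E_-<x<E_+,
\]
where
\[
\varphi_\pm(s)=\begin{cases}
s^{1/2}&\text{if }\caA_\pm>1,\text{ or if }\caA_\pm=1\text{ and }t_\pm>2,\\
\big(s/\log(2+1/s)\big)^{1/2}&\text{if }\caA_\pm=1\text{ and }t_\pm=2,\\
s^{1/t_\pm}&\text{if }\caA_\pm=1\text{ and }1<t_\pm<2,\\
s^{t_\pm}&\text{if }\caA_\pm<1.
\end{cases}
\]
The list is complete, because $t_\pm\le1$ implies $\caA_\pm>1$.
\end{theorem}

\begin{remark}
For exponents in $(-1,1)$, this is \cite[Theorem 3.3]{Ji}. All four cases occur. Indeed, fix $\mu$ with $t_+^\mu>1$, and let $\nu$ be log-uniform on $[1,L]$. Then $\gamma_\nu=-\infty$, so only $\mu$ is active, and $0<A_\mu(\gamma_\mu+)<\infty$. A direct computation gives
\[
1+A_\nu(\gamma)=\frac{(L-L^\gamma)(L^{-\gamma}-1)}{\gamma(\gamma-1)(L-1)\log L},
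\]
which tends to $1$ as $L\downarrow1$ and to $\infty$ as $L\to\infty$. Hence $\caA_+$ takes every value in $(0,\infty)$ as $L$ varies.
\end{remark}

\section{Proof of Theorem \ref{thm:holder}}

Throughout this section, $\mu,\nu,h,\kappa$ are as in Theorem \ref{thm:holder}, $z\in\C_+$ is arbitrary, and $Q_1=Q_\mu(h)$, $Q_2=Q_\nu(h)$. We first bound $g$ and the variances, and then bound the factor $p^2-V_1V_2$ of Lemma \ref{lem:basic} (iii) from below.

\subsection{Bounds on the mean and the variances}

\begin{lemma}\label{lem:bound}
We have
\begin{equation}\label{eq:gbound}
\max(|g|,|g-1|)\le\frac{1+\kappa}{\kappa(1-\e^{-h/2})}\le\frac6{\kappa h},
\end{equation}
and
\begin{equation}\label{eq:Wbound}
h^2|p|^2\lesssim W_j\lesssim h^{-2},\qquad j=1,2.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=|g-\frac12|$ and $t=\frac12\coth\frac h4$, so that $t+\frac12=(1-\e^{-h/2})^{-1}\le3/h$. It suffices for \eqref{eq:gbound} to prove $\kappa(G+\frac12)\le(1+\kappa)(t+\frac12)$, and we may assume $G>t$.

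The component of $X_j-\frac12$ in the direction of $g-\frac12$ has mean $G$ and variance at most $W_j$. By Lemma \ref{lem:conc} (i), it is at most $t$ with probability at least $1-Q_j$. Cantelli's inequality gives $1-Q_j\le W_j/(W_j+(G-t)^2)$, that is, $W_j\ge(G-t)^2(1-Q_j)/Q_j$. Also,
\[
\frac{(1-Q_1)(1-Q_2)}{Q_1Q_2}=1+\frac{1-Q_1-Q_2}{Q_1Q_2}\ge1+\frac{4\kappa}{(1-\kappa)^2}\ge(1+\kappa)^4 .
\]
Since $|p|\le(G+\frac12)^2$, Lemma \ref{lem:basic} (ii) yields $(1+\kappa)(G-t)\le G+\frac12$, which is the required inequality.

By \eqref{eq:gbound}, we have $\Delta(g)\gtrsim h|p|$. By Lemma \ref{lem:conc} (ii), $|X_j-g|>\Delta(g)/8$ with probability at least $\kappa$. This proves the lower bound in \eqref{eq:Wbound}. The upper bound then follows from $W_1W_2<|p|^2$.
\end{proof}

\subsection{The stability bound}

\begin{proposition}\label{prop:stab}
The quantity $D=|1-V_1V_2/p^2|$ satisfies $D\gtrsim h^2v^2$.
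\end{proposition}

\begin{proof}
Suppose that $D\le\epsilon^2h^2v^2$. We show that this is impossible if $\epsilon$ is small in terms of $\kappa$. As $hv\lesssim1$, we may assume $D\le1/2$. Put $k=|p|/\sqrt{W_1W_2}$. Since $|V_j|\le W_j$, we have $1-D\le k^{-2}<1$, and hence
\begin{equation}\label{eq:k}
0<k-1\le D\le\epsilon^2h^2v^2 .
\end{equation}

\emph{Step 1: each $X_j$ lies close to a line.} Choose unimodular numbers $u_1,u_2$ with $\bar u_1^2V_1=|V_1|$ and $u_1u_2=p/|p|$. Then
\[
1-D\le\re\frac{V_1V_2}{p^2}=\frac1{k^2}\cdot\frac{\re(\bar u_1^2V_1)}{W_1}\cdot\frac{\re(\bar u_2^2V_2)}{W_2}.
\]
The first two factors on the right lie in $[0,1]$ and the third is at most $1$, so each is at least $1-D$. Consequently,
\begin{equation}\label{eq:line}
\E\big(\im\bar u_j(X_j-g)\big)^2=\tfrac12\big(W_j-\re(\bar u_j^2V_j)\big)\le DW_j .
\end{equation}

\emph{Step 2: the two chords have complementary weights.} Let $\sigma_j=\sqrt{W_j}\,\im u_j/v$. By Lemma \ref{lem:basic} (i), $v\cot\theta_j=|g|^2-\re g+W_j$. Using this to expand $F_j$, we obtain for real $t$
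\[
F_j(g+tu_j)=t^2-\frac{W_j\im u_j+\im(u_j\bar p)}{v}\,t-W_j .
\]
Here $u_1\bar p=|p|\bar u_2$ and $u_2\bar p=|p|\bar u_1$. Therefore the line $g+\R u_j$ meets the circle $\{F_j=0\}$ at the two points
\[
P_j=g+\sqrt{W_j}\,\e^{y_j}u_j,\qquad P_j'=g-\sqrt{W_j}\,\e^{-y_j}u_j,
\]
where
\begin{equation}\label{eq:sinh}
2\sinh y_1=\sigma_1-k\sigma_2,\qquad2\sinh y_2=\sigma_2-k\sigma_1 .
\end{equation}
We have $g=\alpha_jP_j+(1-\alpha_j)P_j'$ with $\alpha_j=(1+\e^{2y_j})^{-1}=\frac12(1-\tanh y_j)$. The share of $P_j$ in the imaginary part of $g$ is
\[
q_j:=\frac{\alpha_j\im P_j}{v}=\alpha_j+\frac{\sigma_j}{2\cosh y_j}.
\]
Changing the signs of both $u_1$ and $u_2$ exchanges $P_j$ with $P_j'$ and $q_j$ with $1-q_j$. We may thus assume that $q_1\ge1/2$.

By \eqref{eq:Wbound}, $|\sigma_j|\lesssim(hv)^{-1}$. Adding the equations \eqref{eq:sinh} and using \eqref{eq:k}, we get
\[
|y_1+y_2|\le|\sinh y_1+\sinh y_2|=\tfrac12(k-1)|\sigma_1+\sigma_2|\lesssim\epsilon^2hv .
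\]
It follows that
\begin{equation}\label{eq:weights}
|\alpha_1+\alpha_2-1|\lesssim\epsilon^2 .
\end{equation}
The second equation in \eqref{eq:sinh} also gives $q_2=1-\alpha_2+k\sigma_1/(2\cosh y_2)$. Hence
\[
|q_1-q_2|\le|\alpha_1+\alpha_2-1|+|\sigma_1|\big(k-1+|y_1+y_2|\big)\lesssim\epsilon^2 .
\]
For small $\epsilon$, we therefore have $q_j\ge1/4$ for both $j$.

\emph{Step 3: the weight $\alpha_j$ is bounded by the concentration function.} Fix $j$ and drop it from the notation, so that in this step $\theta$ means $\theta_j$. The distance from a point of a circle to the line through two other points of the circle is the product of its distances to those points, divided by the diameter. Apply this to the chords $[P,P']$ and $[0,1]$. Together with \eqref{eq:line} and $q\ge1/4$, it gives
\begin{equation}\label{eq:r}
\E\,|X-P|^2|X-P'|^2\le\epsilon^2r^2W,\qquad r:=\frac{hv}{\sin\theta}\le4h\alpha|P(P-1)| .
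\end{equation}
Let $L=|P-P'|=2\sqrt W\cosh y$. We claim that
\begin{equation}\label{eq:rsmall}
r\lesssim\Delta(P),\qquad r\lesssim L .
\end{equation}
Since $\alpha\e^y\le1$, Lemma \ref{lem:bound} shows that $\alpha|P|$ and $\alpha|P-1|$ are $\lesssim1/h$. With \eqref{eq:r}, this proves the first bound. The second follows from Lemmas \ref{lem:basic} (i) and \ref{lem:bound}:
\[
r=h\,\E|X(X-1)|\le h\big(|p|+(|g|+|g-1|)\sqrt W+W\big)\lesssim\sqrt W\le L .
\]

Now let $\Lambda=|X-P'|^2/L^2$. Then $\E\Lambda=(W+W\e^{-2y})/L^2=\alpha$, and $\E\,\Lambda|X-P|^2\le\epsilon^2r^2$ by \eqref{eq:r}. So the event $|X-P|>\sqrt\epsilon\,r$ contributes at most $\epsilon$ to $\E\Lambda$. For small $\epsilon$, the complementary event has probability at most $Q_j$, by \eqref{eq:rsmall} and Lemma \ref{lem:conc} (ii). On that event, $\Lambda\le(1+\sqrt\epsilon\,r/L)^2\le1+C\sqrt\epsilon$. Thus $\alpha_j\le Q_j+C\sqrt\epsilon$.

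Summing over $j$ gives $\alpha_1+\alpha_2\le1-\kappa+C\sqrt\epsilon$. For small $\epsilon$, this contradicts \eqref{eq:weights}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:holder}}

By Lemmas \ref{lem:basic} and \ref{lem:bound},
\[
|zg'|\,D\le\frac{(|p|+W_1)(|p|+W_2)}{|p|}\le2|p|+W_1+W_2\lesssim h^{-2}.
\]
Proposition \ref{prop:stab} now gives
\begin{equation}\label{eq:key}
|zg'(z)|\,(\im g(z))^2\lesssim h^{-4},\qquad z\in\C_+ .
\end{equation}

Let $G(s)=g(\e^s)$ on the strip $0<\im s<\pi$. The Schwarz--Pick inequality $|g'|\le\im g/\im z$ reads $|G'|\le\im G/\sin(\im s)$. Combining it with \eqref{eq:key}, we get $|G'(s)|\lesssim h^{-4/3}\sin(\im s)^{-2/3}$. Integration along vertical and horizontal segments shows that $G$ is uniformly $1/3$-H\"older, so it extends continuously to the closed strip. By Stieltjes inversion, $\rho$ has the density $f(x)=\im g(x)/(\pi x)$ on $(0,\infty)$.

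Part (i) follows from \eqref{eq:gbound}. By \eqref{eq:key}, the gradient of $(\im G)^3$ is $\lesssim h^{-4}$, which gives (ii). For (iii), let $m=xf(x)\lesssim1/h$. By (ii), there is $c>0$ depending only on $\kappa$ such that $ch^4m^3\le h$ and $yf(y)\ge m/2$ whenever $|\log(y/x)|\le ch^4m^3$. Hence $\rho([\e^{-h}x,\e^hx])\ge ch^4m^4$. \qed

\section{Proofs of Theorems \ref{thm:edge} and \ref{thm:jacobi}}

In this section, $\mu$ and $\nu$ have bounded supports and satisfy \eqref{eq:atoms}. By Section 4, $g$ is continuous on $\C_+\cup(0,\infty)$, and $g,W_1,W_2$ are bounded on $\C_+$. These bounds replace the separation of $\Omega_1,\Omega_2$ from the supports that is used in \cite{BES,Ji}, and that can fail here.

\subsection{Expansion at the edge}

\begin{lemma}\label{lem:mono}
For $\lambda\in\{\mu,\nu\}$, the function $\omega_\lambda A_\lambda$ is positive and nonincreasing. In particular, $A$ decreases strictly to $0$. Moreover,
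\begin{equation}\label{eq:zeta}
\frac{\zeta'}{\zeta}=\frac{1-A}{\gamma(\gamma-1)(1+A_\mu)(1+A_\nu)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=\omega_\lambda(\gamma)$ and $n_k=\int(x/(\omega-x))^k\,\dd\lambda(x)$. Then $\gamma=-n_1$ and $A_\lambda=W/p$, where $W=n_2-n_1^2>0$ and $p=n_1(1+n_1)$. Denote $\omega\partial_\omega$ by a dot, so that $\dot n_k=-k(n_k+n_{k+1})$. The Cauchy--Schwarz inequality $n_1n_3\ge n_2^2$ gives
\[
\frac{\dot W}{W}\le-\frac{2(n_1+n_2)}{n_1},\qquad\text{while}\qquad\frac{\dot p}{p}=-(n_1+n_2)\Big(\frac1{n_1}+\frac1{1+n_1}\Big).
\]
Hence $\dot A_\lambda/A_\lambda\le-(n_1+n_2)/p\le-1$, which is the first claim. Formula \eqref{eq:zeta} follows from $\omega_\lambda'/\omega_\lambda=1/(p(1+A_\lambda))$.
\end{proof}

\begin{lemma}\label{lem:bdry}
Let $x>0$ and $\Omega_j(x)\notin\{0,\infty\}$. Then the variable $X_j$ formed with $\Omega_j(x)$ is square integrable, has mean $g(x)$, and has variance at most $\liminf_{z\to x}W_j(z)$.
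\end{lemma}

\begin{proof}
As $z\to x$ in $\C_+$, the variables $X_j$ converge pointwise in $\C\cup\{\infty\}$ and are bounded in $L^2$. The claims follow from Fatou's lemma and uniform integrability.
\end{proof}

For now, define $E_+=\zeta(\gamma_++)$. We identify it with $\max\supp\rho$ in Section 5.2. Put $a_1=\omega_\mu(\gamma_++)$ and $a_2=\omega_\nu(\gamma_++)$.

\begin{lemma}\label{lem:outside}
On $(E_+,\infty)$ we have $g=\zeta^{-1}$ and $f=0$. Furthermore, $\gamma_+>-\infty$, $E_+>0$, $g(E_+)=\gamma_+$ and $\Omega_j(E_+)=a_j$.
\end{lemma}

\begin{proof}
The functions $g_\mu,g_\nu,g$ are analytic at $\infty$ and have simple zeros there. As $\Omega_j(z)\to\infty$ when $z\to-\infty$, \eqref{eq:sub} and the identity theorem give $\Omega_1=\omega_\mu\circ g$, $\Omega_2=\omega_\nu\circ g$ and $z=\zeta(g(z))$ near $\infty$. By \eqref{eq:zeta}, $\zeta'>0$ on $(\gamma_+,0)$. So $\zeta^{-1}$ is real analytic on $(E_+,\infty)$, and the three identities continue analytically along this half-line. Since $g$ is bounded, $\gamma_+>-\infty$. Since $\gamma_+<0$, we have $E_+>0$. The remaining claims follow by continuity.
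\end{proof}

Let $\xi_1$ be the image of $x(a_1-x)^{-2}\dd\mu(x)$ under $x\mapsto r=a_1-x$, and define $\xi_2$ in the same way from $\nu$ and $a_2$. By Lemma \ref{lem:bdry}, $\xi_j$ is a finite measure on $(0,\infty)$. Let $d_j>0$ be its mass, so that $d_1=g_\mu'(a_1+)$ and $d_2=g_\nu'(a_2+)$. With $p_+=\gamma_+(\gamma_+-1)$, put
\[
\beta=\frac1{a_1d_1}+\frac1{a_2d_2}-\frac1{p_+}=\frac{\zeta'(\gamma_++)}{E_+}.
\]
Since $A(\gamma_++)=\min(1,\caA_+)$, formula \eqref{eq:zeta} shows that $\beta>0$ if $\caA_+<1$, and $\beta=0$ otherwise. If $\caA_+>1$, then $\gamma_+>\gamma_*$ and both $a_j$ lie outside the respective supports. If $\caA_+\le1$, then $\gamma_+=\gamma_*$, and $a_j$ is the upper endpoint of the respective support exactly when that measure is active.

Let $U$ be the set of $z\ne E_+$ with $\im z\ge0$ in a small disc centered at $E_+$. For $z\in U$, put $w=g(z)-\gamma_+$, $\delta_j=\Omega_j(z)-a_j$, and
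\[
I_j=\int\frac{r^2\,\dd\xi_j(r)}{|r+\delta_j|^2},\qquad J_j=\int\frac{r\,\dd\xi_j(r)}{|r+\delta_j|^2},\qquad\Psi_j=\int\frac{\dd\xi_j(r)}{r+\delta_j}.
\]

\begin{lemma}\label{lem:exp}
The following hold as $z\to E_+$ in $U$.
\begin{itemize}
\item[(i)] $w\ne0$, $w=(d_j+o(1))\delta_j$, $I_j\asymp1$, and $\im w=I_j\im\delta_j$.
\item[(ii)] $\log(z/E_+)=(\beta+o(1))w$. More precisely, for a real constant $b$,
\begin{equation}\label{eq:exp}
\log\frac z{E_+}=\beta w+\sum_{j}\frac{\delta_j^2\Psi_j}{a_jd_j}+(b+o(1))w^2 .
\end{equation}
\item[(iii)] If $z=x$ is real and $f(x)>0$, then
\[
\sum_j\frac1{a_jI_j}=\frac1{p_+}+O(|w|),\qquad\log\frac{E_+}x=\sum_j\frac{J_j|\delta_j|^2}{a_jI_j}+O(|w|^2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:sub} and Lemma \ref{lem:bdry}, $g(z)=-\int r^2(r+\delta_j)^{-1}\dd\xi_j$ and $\gamma_+=-\int r\,\dd\xi_j$. Hence
\begin{equation}\label{eq:w}
w=\delta_j\int\frac{r\,\dd\xi_j}{r+\delta_j}=d_j\delta_j-\delta_j^2\Psi_j=I_j\delta_j+J_j|\delta_j|^2 .
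\end{equation}
The quantity $I_j=\E|X_j(X_j-1)|/|\Omega_j|$ is bounded above by the $L^2$ bound on $X_j$, and it is bounded below since $\xi_j\neq0$. Thus the functions $r/(r+\delta_j)$ are bounded in $L^2(\xi_j)$. They tend to $1$ pointwise, so their integrals tend to $d_j$. If $w=0$, then $\delta_1=\delta_2=0$, and \eqref{eq:sub} gives $z=E_+$. This proves (i).

Taking logarithms in the last identity of \eqref{eq:sub}, we obtain
\begin{equation}\label{eq:log}
\log\frac z{E_+}=\frac{\delta_1}{a_1}+\frac{\delta_2}{a_2}-\frac w{p_+}+R .
\end{equation}
Here $R$ is a sum of three power series, in $\delta_1$, $\delta_2$ and $w$ respectively, with real coefficients and no terms of degree less than two. By (i), $R=(b+o(1))w^2$ with $b$ real, and $\im R=O(|w|\im w)$. Substituting $\delta_j=(w+\delta_j^2\Psi_j)/d_j$ into \eqref{eq:log} gives (ii). For (iii), substitute $\delta_j=(w-J_j|\delta_j|^2)/I_j$ instead. The imaginary part, divided by $\im w>0$, is the first identity. The real part then gives the second.
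\end{proof}

\subsection{Proof of Theorem \ref{thm:edge}}

We write $s=E_+-x$ and recall that $\pi xf(x)=\im w$.

\emph{Case 1: $\beta=0$ and $\int r^{-1}\dd\xi_j<\infty$ for both $j$.} This is exactly the case where (a) or (b) holds. Let $z\to E_+$ subject to $\arg w\le3\pi/4$. By Lemma \ref{lem:exp} (i), $|r+\delta_j|\gtrsim r$, so $\Psi_j\to\int r^{-1}\dd\xi_j$ by dominated convergence. Then \eqref{eq:exp} becomes
\begin{equation}\label{eq:quad}
\log(z/E_+)=(c+o(1))w^2
\end{equation}
for a real constant $c$. The limit $\zeta''(\gamma_++)$ is finite because $g_\mu''(a_1+)$ and $g_\nu''(a_2+)$ are, and taking real $z>E_+$ shows that $c=\zeta''(\gamma_++)/(2E_+)$. By Lemma \ref{lem:mono}, $A(\gamma)\le a_1/\omega_\mu(\gamma)$ for $\gamma>\gamma_+$. Since $\omega_\mu'(\gamma_++)=1/d_1>0$, formula \eqref{eq:zeta} gives $\zeta'(\gamma)\gtrsim\gamma-\gamma_+$ near $\gamma_+$. Hence $c>0$.

As $\im\log(z/E_+)\ge0$, \eqref{eq:quad} excludes $\arg w=3\pi/4$ close to $E_+$. The function $\arg w$ is continuous on the connected set $U$ and vanishes for real $z>E_+$. After shrinking $U$, we therefore have $\arg w<3\pi/4$ throughout $U$, and \eqref{eq:quad} holds without restriction. For $z=x\uparrow E_+$, it gives $w=(\mathrm i+o(1))\sqrt{s/(cE_+)}$. This is the stated value of $\ell$.

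\emph{Case 2: $\beta=0$ and $\int r^{-1}\dd\xi_j=\infty$ for some $j$.} By Fatou's lemma, $J_j\to\infty$. Lemma \ref{lem:exp} (iii) then shows that $|w|^2=o(s)$ on the set $\{f>0\}$. So $\ell=0$.

\emph{Case 3: $\beta>0$.} By Lemma \ref{lem:exp} (ii), $|w|\asymp s$. So $\ell=0$.

Since $f=0$ on $(E_+,\infty)$, it remains to show that $E_+\in\supp\rho$. Suppose not. Then $g$ is analytic near $E_+$ and real on the real axis there. By Lemma \ref{lem:exp} (i), $\Omega_j$ is real there too. It extends analytically by reflection, and $\Omega_j'(E_+)>0$ because $\Omega_j$ preserves $\C_+$. Thus $g_\mu=g\circ\Omega_1^{-1}$ has real boundary values near $a_1$, so $a_1\notin\supp\mu$. Likewise $a_2\notin\supp\nu$. This forces $\caA_+>1$. But then Case 1 shows that $f>0$ immediately to the left of $E_+$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:jacobi}}

From now on, $\mu$ and $\nu$ are Jacobi measures.

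\begin{lemma}\label{lem:pos}
The density $f$ is positive on $(E_-,E_+)$.
\end{lemma}

\begin{proof}
Let $x>0$ and $f(x)=0$, so that $\gamma=g(x)$ is real. We show that $\gamma<1$ implies $x\ge E_+$. Since $g_{\check\rho}(1/z)=1-g(z)$, the same statement for $(\check\mu,\check\nu)$ then shows that $\gamma\ge1$ implies $x\le E_-$.

We have $g_\mu(\Omega_1(x))=\gamma$, by Lemma \ref{lem:bdry} or by the analyticity of $g_\mu$ at $0$ and $\infty$. In particular, $\Omega_1(x)\notin\C_+$. Square integrability of $X_1$ excludes $\Omega_1(x)\in(E_-^\mu,E_+^\mu)$, and $g_\mu\ge1$ on $[0,E_-^\mu]$. The same applies to $\Omega_2(x)$. Three possibilities remain.

If $0<\gamma<1$, then both $\Omega_j(x)$ are negative, and the two sides of the last identity in \eqref{eq:sub} have opposite signs. This is impossible.

If $\gamma=0$, then both $\Omega_j(x)$ are infinite. As $z\to x$, the product $\Omega_1g=\Omega_1g_\mu(\Omega_1)$ tends to $-\int y\,\dd\mu(y)\ne0$. Hence $z=\Omega_1\Omega_2g/(g-1)\to\infty$, which is also impossible.

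If $\gamma<0$, then $\Omega_1(x)\ge E_+^\mu$ and $\Omega_2(x)\ge E_+^\nu$. Thus $\gamma\ge\gamma_*$ and $x=\zeta(\gamma)$, where values at $\gamma_*$ are understood as limits. By Lemmas \ref{lem:basic} (ii) and \ref{lem:bdry}, $A(\gamma)=W_1W_2/p^2\le1$. So $\gamma\ge\gamma_+$, and $x\ge E_+$.
\end{proof}

By Lemma \ref{lem:pos}, continuity and inversion, it suffices to prove $f(x)\asymp\varphi_+(s)$ as $s=E_+-x\downarrow0$. If $\caA_+>1$, this follows from Theorem \ref{thm:edge}, so assume $\caA_+\le1$. Call $j$ active if the corresponding measure is active, and let $t_j$ be the upper exponent of that measure. For active $j$, we have $\dd\xi_j\asymp r^{t_j-2}\dd r$ near $0$. For inactive $j$, the support of $\xi_j$ is away from $0$. Since $\xi_j$ is finite, $t_+>1$, which proves the last sentence of the theorem. The case $\caA_+=1$, $t_+>2$ also follows from Theorem \ref{thm:edge}. Two cases are left.

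\emph{The case $\caA_+<1$.} Here $\beta>0$. By Lemma \ref{lem:exp}, we have $-\re\delta_j\asymp s$ and $f(x)\asymp\im\delta_j=o(s)$. Let $N_j$ be the contribution of $r\in[|\delta_j|/2,2|\delta_j|]$ to $I_j$. Outside this interval, the integrand of $I_j$ is at most $4$ and tends to $1$. Hence $I_j=d_j+N_j+o(1)$. By Lemma \ref{lem:exp} (iii) and the definition of $\beta$,
\[
\sum_j\frac{I_j-d_j}{a_jd_jI_j}=\beta+o(1),
\]
so $N_1+N_2\asymp1$. For small $s$, we have $N_j=0$ if $j$ is inactive. If $j$ is active, then
\[
N_j\asymp s^{t_j}\int_{|\delta_j|/2}^{2|\delta_j|}\frac{\dd r}{(r+\re\delta_j)^2+(\im\delta_j)^2}\asymp\frac{s^{t_j}}{f(x)} .
\]
Therefore $f(x)\asymp s^{t_+}$.

\emph{The case $\caA_+=1$ and $1<t_+\le2$.} Here $\beta=0$. We first find $\epsilon>0$ such that $\arg w<\pi-\epsilon$ near $E_+$ in $U$. By connectedness, as in Case 1 above, it is enough to exclude $\arg w=\pi-\epsilon$ along a sequence $z\to E_+$.

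Along such a sequence, $\pi-\arg\delta_j\in[\epsilon/2,2\epsilon]$ eventually. If $\int r^{-1}\dd\xi_j<\infty$, then $\delta_j^2\Psi_j=O(|w|^2)$, with a constant depending on $\epsilon$. Otherwise $j$ is active and $t_j\le2$; at least one $j$ is of this kind. For such $j$, put $u=|\delta_j|$. The integrand in
\[
I_j-d_j=\int\frac{2r|\re\delta_j|-u^2}{|r+\delta_j|^2}\,\dd\xi_j(r)
\]
is always at least $-1$. For $r\ge u$ and small $\epsilon$, its numerator is at least $ru/2$. Moreover, $|r+\delta_j|\le2r$ for $r\ge u$, and $|r+\delta_j|\le3\epsilon u$ for $u\le r\le(1+\epsilon)u$. Consequently,
\[
I_j-d_j\ge-\xi_j((0,u))+\frac{\xi_j([u,(1+\epsilon)u])}{18\epsilon^2}+\frac u8\int_{2u}^\infty\frac{\dd\xi_j(r)}r .
\]
The first two terms have orders $-u^{t_j-1}$ and $\epsilon^{-1}u^{t_j-1}$, with constants independent of $\epsilon$. Fix $\epsilon$ so small that their sum is nonnegative. Then $(I_j-d_j)/u\to\infty$. By \eqref{eq:w}, $\im(\delta_j^2\Psi_j)=(d_j-I_j)\im\delta_j$, so $\im(\delta_j^2\Psi_j)/|w|^2\to-\infty$. By \eqref{eq:exp}, this contradicts $\im\log(z/E_+)\ge0$.

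We now know that $\arg w<\pi-\epsilon$ near $E_+$. It follows that $|r+\delta_j|\asymp r+|w|$, and that all the numbers $1/(r+\delta_j)$ lie in the convex sector $-\pi+\epsilon/2\le\arg\le0$. Hence $\Theta=\sum_j\Psi_j/(a_jd_j^3)$ lies in this sector, and
\[
|\Theta|\asymp|\Psi_1|+|\Psi_2|\asymp\sum_j\int\frac{\dd\xi_j(r)}{r+|w|}\asymp\begin{cases}|w|^{t_+-2}&\text{if }t_+<2,\\ \log(1/|w|)&\text{if }t_+=2.\end{cases}
\]
In particular $|\Theta|\to\infty$, so \eqref{eq:exp} reduces to $\log(z/E_+)=(1+o(1))w^2\Theta$.

Take $z=E_+-s$. Comparing moduli gives $s\asymp|w|^2|\Theta|$, that is, $|w|\asymp\varphi_+(s)$. Since $2\arg w+\arg\Theta$ lies in $[-\pi+\epsilon/2,2\pi]$, comparing arguments shows that it tends to $\pi$. Thus $\pi/2-o(1)\le\arg w<\pi-\epsilon$, and $f(x)\asymp\im w\asymp|w|\asymp\varphi_+(s)$. \qed

\end{document}
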